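\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\fp}{\operatorname{f.p.}\!}
\numberwithin{equation}{section}
\title{Mean value surfaces under a sharp\\ integral curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\it Abstract:} Hedenmalm and Perdomo proved that a smooth mean value surface with prescribed curvature form exists if the form is pointwise at most one half of the hyperbolic area form. We replace this bound by an integral condition with the best possible constant. For $0\le\alpha\le1$, the curvature form may exceed $\alpha/2$ times the hyperbolic area form, provided that the total excess is at most an explicit number $m(\alpha)$. For every such $\alpha$, no larger number will do. The case $\alpha=1$ is the theorem of Hedenmalm and Perdomo. The case $\alpha=0$ says that it suffices for the positive part of the Gaussian curvature to have integral at most $\pi$. Equivalently, we obtain a sharp family of conditions under which a weighted Bergman kernel on the disk has no zeros.

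\section{Introduction}

\noindent{\bf The optimization problem.} Let $\D$ be the unit disk, $\T$ its boundary, $d\Sigma$ area measure divided by $\pi$, and $\Delta=\partial\bar\partial$. A {\sl smooth weight} is a positive function $\omega\in C^\infty(\bar\D)$. The metric $\omega|dz|^2$ has the curvature form
$$
\boldsymbol\mu=\mu\,d\Sigma,\qquad \mu=-2\Delta\log\omega .
$$
Given a real-valued $\mu\in C^\infty(\bar\D)$, Hedenmalm and Perdomo \cite{HP} consider the following problem for smooth weights:
\begin{equation}
\text{maximize }\omega(0)\quad\text{subject to}\quad
-2\Delta\log\omega=\mu,\quad \int_\D\omega\,d\Sigma=1. \tag{OP}
\end{equation}
A solution $\omega_0$ satisfies $\int_\D h\,\omega_0\,d\Sigma=h(0)$ for bounded harmonic $h$, and so defines a {\sl mean value surface}.
\medskip

\noindent{\bf The relationship with Bergman kernel functions.} Let $K_\omega$ be the reproducing kernel of the space ${\mathcal A}^2(\D,\omega)$ of holomorphic functions in $L^2(\omega\,d\Sigma)$. We use the following criterion from \cite[Section 1]{HP}. If $\omega$ is any smooth weight with curvature form $\boldsymbol\mu$, then (OP) has a solution if and only if $K_\omega(\cdot,0)$ has no zero in $\bar\D$. The solution is then unique, and equals
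\begin{equation}\label{sol}
\omega_0=\frac{|K_\omega(\cdot,0)|^2}{K_\omega(0,0)}\,\omega .
\end{equation}

\noindent{\bf Earlier work.} The Poincar\'e metric has the curvature form ${\mathbf K}_{\mathbb H}=-4(1-|z|^2)^{-2}d\Sigma$. The main theorem of \cite{HP} states that (OP) is solvable if
\begin{equation}\label{HPcond}
\boldsymbol\mu+\tfrac12{\mathbf K}_{\mathbb H}\le0 .
\end{equation}
Numerical work in \cite{HP} led to the conjecture that $\frac12$ cannot be replaced by $\frac\alpha2$ for any $\alpha>1$. This was recently proved by Lin, Xu and Yu \cite[Corollary 1.3]{LXY}.

However, (\ref{HPcond}) rules out every sufficiently concentrated bump of positive curvature, no matter how small its mass. The toy example of \cite{HP} suggests that it is the mass that matters. The singular weight $|z|^{-\beta}$, $0<\beta<2$, has curvature $\beta\delta_0$ and kernel
\begin{equation}\label{toy}
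\frac1{(1-z\bar z')^2}-\frac\beta2\,\frac1{1-z\bar z'},
\end{equation}
which is zero-free in $\D\times\D$ exactly when $\beta\le1$. We determine how much curvature, arbitrarily distributed, can be allowed on top of a hyperbolic background.
\medskip

\noindent{\bf Statement of the main results.} We define the {\sl curvature excess} by
$$
\E_\alpha(\mu)=\int_\D\Big(\boldsymbol\mu+\frac\alpha2{\mathbf K}_{\mathbb H}\Big)^+
=\int_\D\Big(\mu(z)-\frac{2\alpha}{(1-|z|^2)^2}\Big)^+d\Sigma(z).
$$
For $0\le\alpha\le1$, put
$$
n=\alpha+3,\qquad k=\sqrt{\frac{(1-\alpha)(3+\alpha)}{12}},\qquad
p(T)=(1-T)^{\frac n2+k}(1+T)^{\frac n2-k}.
$$
Let $b\in[0,1)$ be the unique root of the equation
\begin{equation}\label{root}
\int_0^1T^{-b}\,p''(T)\,dT=0,
\end{equation}
and set $m(\alpha)=2b$. By Lemma \ref{const} below, $m(\alpha)>0$ for $\alpha<1$, and
\begin{equation}\label{values}
m(0)=1,\qquad m(1)=0,\qquad m(\alpha)\sim\frac{\sqrt3}2\sqrt{1-\alpha}\quad\text{as }\alpha\to1^-.
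\end{equation}

\begin{thm}\label{main}
Let $\mu\in C^\infty(\bar\D)$ be real-valued, and suppose that
$$
\E_\alpha(\mu)\le m(\alpha)
$$
for some $\alpha\in[0,1]$. Then (OP) has a unique smooth positive solution, given by (\ref{sol}). Moreover, for every smooth weight $\omega$ with curvature form $\boldsymbol\mu$,
$$
K_\omega(z,z')\ne0,\qquad (z,z')\in(\bar\D\times\D)\cup(\D\times\bar\D).
$$
\end{thm}

For $\alpha=1$, the hypothesis is (\ref{HPcond}). For $\alpha=0$, it says that the positive part of the Gaussian curvature has integral at most $\pi$ with respect to Riemannian area. In that case there is no pointwise restriction at all. The constant is optimal throughout the range.

\begin{thm}\label{sharp}
Let $0\le\alpha\le1$ and $m'>m(\alpha)$. Then there is a real-valued $\mu\in C^\infty(\bar\D)$ with $\E_\alpha(\mu)\le m'$ for which (OP) has no smooth positive solution.
\end{thm}

No other values of $\alpha$ are of interest. For $\alpha<0$ the excess is always infinite, and for $\alpha>1$ even zero excess is insufficient, by \cite{LXY}.
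\medskip

\noindent{\bf The method.} Put $\phi=\arg\frac{1+z}{1-z}$. A zero of $K_\omega(\cdot,0)$ at the point $1$ produces a holomorphic $f$ with $\int\cos(3\phi)|f|^2\omega\,d\Sigma>0$. We show that this integral is never positive under our hypothesis. An averaging identity reduces the question to a single point mass of positive curvature, and for that case we construct an explicit positive potential with vanishing Cauchy data. The extremal weight in this inequality, supplemented by a measure on $\T$, yields the counterexamples.

The use of positive potentials with vanishing Cauchy data goes back to \cite{Hed} and \cite{DKSS}, and is also the method of \cite{HP}. The averaging identity (\ref{star}) is a form of the classical star-triangle relation. Dilation-invariant weights were proposed as counterexamples in \cite[Section 4]{HP}. The construction in \cite{LXY} takes place in a strip, with zeros on two lines close to the boundary; our boundary measure plays a similar role to those zeros.

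\section{Preliminaries}

\noindent{\bf The constant.}

\begin{lemma}\label{const}
Equation (\ref{root}) has exactly one root in $[0,1)$. It is positive for $\alpha<1$, and (\ref{values}) holds.
\end{lemma}

\begin{proof}
We have
$$
p''(T)=\frac{p(T)}{(1-T^2)^2}\big\{n(n-1)T^2+4k(n-1)T+4k^2-n\big\}.
$$
Thus $p''(0)<0$, and $p''$ changes sign exactly once in $(0,1)$, say at $T_0$. Let $I(b)$ be the integral in (\ref{root}). Then $T_0^bI(b)$ is strictly decreasing, $I(0)=-p'(0)=2k$, and $I(b)\to-\infty$ as $b\to1^-$. This proves the assertions about the root. For $\alpha=0$ we have $p''=6T-2$, so $b=\frac12$. For $\alpha=1$ we have $k=0$ and $p''=12T^2-4$, so $b=0$ and $I'(0)=-\frac83$. By continuity in $\alpha$, it follows that $b\sim\frac34k$ as $\alpha\to1^-$.
\end{proof}

\noindent{\bf The strip.} For the rest of this section, $0\le\alpha<1$, so that $0<k\le\frac12$ and $0<b<1$. The map
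$$
\zeta=x+i\phi=\log\frac{1+z}{1-z},\qquad z=\tanh\frac\zeta2,
$$
takes $\D$ onto the strip $S=\{|\phi|<\pi/2\}$, and $\cos\phi=(1-|z|^2)/|1-z^2|$. We write $dA=dx\,d\phi$. Put
$$
w(\phi)=-\cos3\phi\,\cos^\alpha\phi,\qquad \psi(\phi)=\frac{3\cos^n\phi}{n(n-1)}.
$$
The function $w$ is negative for $|\phi|<\pi/6$ and positive for $\pi/6<|\phi|<\pi/2$. The number $k$ has been chosen so that
\begin{equation}\label{wpsi}
w=\psi''+4k^2\psi .
\end{equation}
We shall need the classical formula
\begin{equation}\label{cauchy}
\int_{-\pi/2}^{\pi/2}e^{it\phi}\cos^r\phi\,d\phi
=\frac{2^{-r}\pi\,\Gamma(r+1)}{\Gamma(1+\frac{r+t}2)\,\Gamma(1+\frac{r-t}2)},\qquad r>-1.
\end{equation}
Together with (\ref{wpsi}), it gives
\begin{equation}\label{orth}
\int_{-\pi/2}^{\pi/2}w(\phi)\,e^{2it\phi}\,d\phi=0\quad\text{for }t=k\text{ and }t=\tfrac n2+1+j,\ \ j=0,1,2,\dots
\end{equation}

\noindent{\bf The extremal function.} For an integrand which near $t=0$ equals $t^{-b-2}$ times an analytic function, $\fp\int_0$ denotes the finite part, obtained by integrating the series at $0$ term by term. As $b$ is not an integer, analytic substitutions and integrations by parts produce no extra terms at $0$. The finite part of a beta integral is the analytically continued beta function $\mathrm B$. For $\real\zeta>0$, define
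$$
R(\zeta)=\Big(\sinh\frac\zeta2\Big)^{-b-2}\Big(\cosh\frac\zeta2\Big)^{b-n},\qquad
G(\zeta)=\fp\int_0^\zeta\frac{\sinh k(\zeta-t)}k\,R(t)\,dt,
$$
with the branch of $R$ that is positive for $\zeta>0$. Then $G''-k^2G=R$ and $G(\bar\zeta)=\overline{G(\zeta)}$.

\begin{lemma}\label{G}
The function $G$ has the following properties.
\begin{itemize}
\item[\rm(a)] $\zeta^bG(\zeta)$ extends to an even, zero-free holomorphic function in $|\imag\zeta|<\pi$.
\item[\rm(b)] For $\real\zeta>0$, we have $G(\zeta)=c\,e^{-k\zeta}+\sum_{j\ge0}c_je^{-(n/2+1+j)\zeta}$, with $c>0$.
\item[\rm(c)] $\imag G(x+i\sigma)<0$ for $x\ge0$, $0<\sigma<\pi$. Also, $G(\pm i\sigma)=e^{\mp i\pi b/2}g(\sigma)$ for $0<\sigma<\pi$, where $g>0$ and
$$
g''+k^2g=\Big(\sin\frac\sigma2\Big)^{-b-2}\Big(\cos\frac\sigma2\Big)^{b-n}.
$$
\item[\rm(d)] $|G(x+i\sigma)|\le Ce^{-kx}\big\{|\sigma|^{-b}+(\pi-|\sigma|)^{b+2-n}\big\}$ for $x\ge0$, $|\sigma|<\pi$.
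\end{itemize}
\end{lemma}

\begin{proof}
The substitution $t=s\zeta$ shows that $\zeta^bG(\zeta)$ is even and holomorphic in $|\imag\zeta|<\pi$, with the value $2^{b+2}/(b(b+1))$ at $0$. This gives the formulas in (c) with a real-valued $g$.

With $T=\tanh(t/2)$, two integrations by parts and (\ref{root}) yield
$$
\fp\int_0^\infty e^{-kt}R(t)\,dt=2\,\fp\int_0^1T^{-b-2}p(T)\,dT=0 .
$$
Hence
\begin{equation}\label{Grep}
G(\zeta)=c\,e^{-k\zeta}+\int_0^\infty\frac{\sinh ks}k\,R(\zeta+s)\,ds,\qquad
c=-\fp\int_0^\infty\frac{\sinh kt}k\,R(t)\,dt .
\end{equation}
The difference $2k\sinh(t/2)-\sinh kt$ is nonnegative, and is $O(t^3)$ at $0$. Therefore
$$
c\ge-2\,\fp\int_0^\infty\sinh\frac t2\,R(t)\,dt=-2\,\mathrm B\Big(-\frac b2,\frac{n+1}2\Big)>0 .
$$
Expanding $R$ in powers of $e^{-\zeta}$, we obtain (b). The differential equation shows that $G(\zeta)\sim C(\zeta-i\pi)^{b+2-n}$ near $i\pi$, with $C\ne0$; note that $b+2-n<0$. This gives (d).

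We now apply the argument principle in the half-strip $x>0$, $0<\sigma<\pi$. By (\ref{Grep}), $G>0$ on the lower side. On the upper side, $G$ is a positive combination of $e^{-ik\pi}$ and $e^{-i(n-2)\pi/2}$, and these span a sector of opening less than $\pi$. Let $Z$ be the number of zeros inside, and $Z'$ the number on the vertical side. Traverse the boundary clockwise from $+\infty$, with small inward indentations. The argument of $G$ changes by
\begin{itemize}
\item $-\pi b/2$ at the corner $0$, and $\pi Z'$ along the vertical side;
\item $(b+2-n)\pi/2$ at the corner $i\pi$;
\item $(n-2)\pi/2-k\pi$ along the upper side, and $k\pi$ at infinity.
\end{itemize}
The sum is $\pi Z'$, and it must equal $-2\pi Z$. So $Z=Z'=0$, which proves (a) and the positivity of $g$. Finally, $\arg G$ is a bounded harmonic function in the half-strip, with boundary values in $[-\pi,0]$. The maximum principle completes the proof of (c).
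\end{proof}

\noindent{\bf A positive potential.} For $0\le\theta<\pi/6$, put
$$
\Lambda_\theta(\zeta)=|G(\zeta-i\theta)|^2,\qquad\zeta\in S,
$$
which is single-valued and even in $x$, by Lemma \ref{G}(a). The function $\log\Lambda_\theta+2b\log|\zeta-i\theta|$ is harmonic in $S$, and $\Lambda_\theta\ge C^{-1}e^{-2k|x|}$.

\begin{lemma}\label{pot}
There are a continuous function $\Psi_\theta>0$ on $S$ and a nonnegative measure $\rho_\theta$ on the segment $[-i\theta,i\theta]$, of mass $O(\theta^2)$, such that
\begin{equation}\label{poteq}
\Delta\Psi_\theta\,dA=w\Lambda_\theta\,dA-d\rho_\theta
\end{equation}
in the sense of distributions. Outside a compact subset of $S$,
\begin{equation}\label{potest}
\Psi_\theta+\cos\phi\,|\nabla\Psi_\theta|\le Ce^{-2k|x|}\cos^n\phi .
\end{equation}
\end{lemma}

\begin{proof}
For $x>0$, define
\begin{equation}\label{ell}
\ell(\zeta)=2i\int_\phi^{\pi/2}w(s)\,G(\zeta+i\theta-2is)\,ds
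=-2i\int_{-\pi/2}^\phi w(s)\,G(\zeta+i\theta-2is)\,ds .
\end{equation}
The two expressions agree by (\ref{orth}) and Lemma \ref{G}(b). In them, $G$ is evaluated at $x-i\sigma$, where $\sigma=2s-\phi-\theta$. We use the first for $\phi\ge-\theta$ and the second for $\phi\le-\theta$, so that $|\sigma|<\pi$. The singularity of $G$ at $\sigma=0$ is integrable. Near $\sigma=\pm\pi$ we have $\pi-|\sigma|\ge\pi-2|s|$, so the singularity there is cancelled by $|w(s)|\le C(\pi-2|s|)^{n-2}$. Thus $\ell$ is continuous up to $x=0$, and $|\ell|\le Ce^{-kx}\cos^{n-1}\phi$.

Differentiation gives $\bar\partial\ell=w(\phi)\overline{G(\zeta-i\theta)}$. Hence $Y=G(\zeta-i\theta)\,\ell$ satisfies $\bar\partial Y=w\Lambda_\theta$, which is real. It follows that $Y=\partial\Psi$ for a real function $\Psi$ on the right half of $S$, which we normalize to vanish at $x=+\infty$. Since $Y=0$ for $\phi=\pm\pi/2$, the function $\Psi$ vanishes there as well. This gives (\ref{potest}) for $|\Psi|$. As $|Y|\le C|\zeta-i\theta|^{-b}$, the even extension of $\Psi$ to $x<0$ is continuous. It satisfies (\ref{poteq}), where $\rho_\theta$ is the measure $-\real Y(i\phi)\,d\phi$ on the line $x=0$, and $Y(i\phi)$ is the limit from the right.

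We compute $\rho_\theta$ by means of Lemma \ref{G}(c). If $|\phi|>\theta$, then $\sigma$ has the sign of $\phi-\theta$ throughout the integration. The phases cancel, and $Y(i\phi)$ is purely imaginary. If $|\phi|<\theta$, only the range $\sigma>0$ contributes to the real part, and we find
$$
-\real Y(i\phi)=\sin(\pi b)\,g(\theta-\phi)\,J\Big(\frac{\theta+\phi}2\Big),\qquad
J(\epsilon)=\int_0^{\pi-2\epsilon}w\Big(\epsilon+\frac\sigma2\Big)g(\sigma)\,d\sigma .
$$
Use (\ref{wpsi}), integrate by parts twice, and substitute $T=\tan(\sigma/2)$:
\begin{align*}
J(\epsilon)&=4\,\fp\int_0^{\pi-2\epsilon}\psi\Big(\epsilon+\frac\sigma2\Big)(g''+k^2g)\,d\sigma\\
&=\frac{24}{n(n-1)}\,\fp\int_0^{\cot\epsilon}(\cos\epsilon-T\sin\epsilon)^n\,T^{-b-2}\,dT\\
&=\frac{24}{n(n-1)}\,\mathrm B(-b-1,n+1)\cos^n\epsilon\,\tan^{b+1}\epsilon .
\end{align*}
This is positive, because $\Gamma(-b-1)>0$. So $\rho_\theta\ge0$, and its mass is at most a constant times $\int_{-\theta}^\theta(\theta-\phi)^{-b}(\theta+\phi)^{b+1}d\phi=O(\theta^2)$.

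It remains to show that $\Psi>0$. If $|\phi|\ge\pi/6$, then in the relevant integral in (\ref{ell}) we have $w(s)>0$, and $\sigma$ stays in one of the intervals $(0,\pi)$ and $(-\pi,0)$. By Lemma \ref{G}(c), $\ell\ne0$. So $\Psi$, which is $C^1$ in this region, has no critical points there. For $|\phi|<\pi/6$, it is strictly superharmonic. Hence $\Psi$ has no local minimum in $S$. Since it tends to $0$ at the boundary and at infinity, it is positive.
\end{proof}

\begin{lemma}\label{green}
{\rm(a)} If $U\ge0$ is subharmonic in $S$ and $\int_S\cos^{\alpha+1}\phi\,\Lambda_\theta U\,dA<\infty$, then
$$
\int_Sw\Lambda_\theta U\,dA\ge\int_S\Psi_\theta\,\Delta U\,dA\ge0 .
$$
{\rm(b)} If $X$ is bounded and holomorphic in a strip containing the closure of $S$, then
$$
\int_SXw\Lambda_0\,dA=\int_SXw'\Lambda_0\,dA=0 .
$$
\end{lemma}

\begin{proof}
Choose smooth compactly supported cut-off functions $0\le\chi_j\le1$, equal to $1$ on an exhausting sequence of compact sets, with $|\nabla\chi_j|^2+|\Delta\chi_j|\le C\cos^{-2}\phi$. By (\ref{potest}), the terms of $\Delta(\chi_j\Psi_\theta)$ which contain derivatives of $\chi_j$ are bounded by $C\cos^{\alpha+1}\phi\,\Lambda_\theta$, and their supports leave every compact set. Pair $\Delta(\chi_j\Psi_\theta)$ with a mollification of $U$, and discard the nonpositive contribution of $-\rho_\theta$. Removing the mollification and letting $j\to\infty$, we obtain (a).

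The same argument, applied to $X(\zeta-i\theta)$ for small $\theta$, shows that $\int_SX(\zeta-i\theta)\,w\Lambda_\theta\,dA=O(\theta^2)$. After a translation, this reads
$$
\int X(\zeta)\,w(\phi+\theta)\,|G(\zeta)|^2\,dA=O(\theta^2),
$$
where $w$ is extended by zero to a Lipschitz function on the line. The value and the right derivative at $\theta=0$ give (b).
\end{proof}

\section{The proof of Theorem \ref{main}}

We may assume that $\alpha<1$. Indeed, if $\mu$ is bounded and $\E_1(\mu)=0$, then for $\alpha\ge\frac12$ the integrand in $\E_\alpha(\mu)$ is supported in a fixed compact subset of $\D$. Thus $\E_\alpha(\mu)=O(1-\alpha)$, which is less than $m(\alpha)$ for $\alpha$ close to $1$.

We first treat one point mass of curvature, and then a general distribution.

\begin{prop}\label{one}
Let $s$ be subharmonic in $\D$, let $q\in\C$, and suppose that $V=(1-|z|^2)^\alpha|z-q|^{-2b}e^{s}$ is integrable on $\D$. Then $\int_\D\cos(3\phi)\,V\,d\Sigma\le0$.
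\end{prop}

\begin{proof}
In the strip, $V\,d\Sigma=\cos^\alpha\phi\,\Lambda\,dA$, and we must show that $\int_Sw\Lambda\,dA\ge0$. After a horizontal translation and a reflection, $\log\Lambda+2b\log|\zeta-i\theta|$ is subharmonic for some $\theta\in[0,\pi/2)$. (If $q\notin\D$, take $\theta=0$.)

If $\theta<\pi/6$, then $U=\Lambda/\Lambda_\theta$ is subharmonic, and Lemma \ref{green}(a) applies. The case $\theta=\pi/6$ follows on multiplying $\Lambda$ by $|(\zeta-i\theta)/(\zeta-i\theta')|^{2b}$ and letting $\theta'$ increase to $\theta$.

If $\theta>\pi/6$, put $\theta^*=\pi/3-\theta$, so that $|\theta^*|<\pi/6$, and let
$$
\Pi(\zeta)=\frac{\sinh\frac32(\zeta-i\theta)}{\sinh\frac32(\zeta-i\theta^*)},\qquad
|\Pi|^2-1=\frac{-2\cos3\theta\cos3\phi}{\cosh3x-\cos3(\phi-\theta^*)} .
$$
As $\cos3\theta<0$, we have $w\Lambda\ge w\Lambda|\Pi|^{2b}$ pointwise. The function $\Pi$ vanishes at $i\theta$, and its only pole in the closed strip is $i\theta^*$. So the first case applies to $\Lambda|\Pi|^{2b}$, after a reflection if $\theta^*<0$.
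\end{proof}

\begin{prop}\label{form}
If $\omega$ is a smooth weight whose curvature satisfies $\E_\alpha(\mu)\le2b$, then
$$
\int_\D\cos(3\phi)\,|f|^2\omega\,d\Sigma\le0,\qquad f\in{\mathcal A}^2(\D,\omega).
$$
\end{prop}

\begin{proof}
By density, we may assume that $f$ is a nonzero polynomial. Choose a measure $\nu$ on $\D$ of mass $b$, with a bounded density which is at least $\frac12\big(\mu-2\alpha(1-|z|^2)^{-2}\big)^+$. Its potential $u(z)=-\int\log|z-q|^2d\nu(q)$ is bounded on $\D$. We may write
$$
|f|^2\omega=V_0\,e^u,\qquad V_0=(1-|z|^2)^\alpha e^s,
$$
where $s$ is subharmonic and $V_0$ is bounded.

Partition $\D$ into small cells, and move the $\nu$-mass of each cell to one of its points. As the mesh tends to $0$, the corresponding potentials $u_j$ tend to $u$ in $L^1(\D)$. By Jensen's inequality, the functions $e^{u_j}$ are bounded in $L^r(\D)$ for $1<r<1/b$. Hence $e^{u_j}\to e^u$ in $L^1(\D)$. It therefore suffices to prove the inequality with $e^u$ replaced by a finite product $\prod_l|z-q_l|^{-2b_l}$, where $b_l>0$ and $\sum b_l=b$.

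If $b_1,b_2>0$ and $b_1+b_2<1$, then
\begin{equation}\label{star}
|z-q_1|^{-2b_1}|z-q_2|^{-2b_2}
=C\int_\C\frac{|t|^{2b_2-2}\,d\Sigma(t)}{|(z-q_1)-t(z-q_2)|^{2b_1+2b_2}},
\end{equation}
with $C=C(b_1,b_2)>0$. To see this, note that the integral converges, and substitute $t=t'(z-q_1)/(z-q_2)$. The denominator is a power of the modulus of an affine function of $z$. By induction, our product equals $\int_\C|z-q|^{-2b}\,d\varrho(q)$ for some positive measure $\varrho$. The assertion now follows from Proposition \ref{one} and Fubini's theorem.
\end{proof}

\begin{prop}\label{bdry}
Under the same assumptions, $K_\omega(z,0)\ne0$ for $z\in\T$.
\end{prop}

\begin{proof}
The function $F=K_\omega(\cdot,0)$ is smooth on $\bar\D$; see \cite[Section 2]{HP} or the argument below. Suppose that it has a zero on $\T$. After a rotation, $F(1)=0$, so that $|F(z)|\le C|1-z|$. Let $h=e^{3\zeta}=(1+z)^3/(1-z)^3$. The reproducing property gives
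$$
\int_\D h(rz)\,|F(z)|^2\omega(z)\,d\Sigma(z)=F(0)>0,\qquad0<r<1 .
$$
The integrand is bounded by $C/|1-z|$, so we may let $r\to1^-$. Taking real parts, we find that $f=e^{3\zeta/2}F\in{\mathcal A}^2(\D,\omega)$ violates Proposition \ref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le t\le1$, the weight $\omega^t$ has curvature $t\mu$, and $\E_\alpha(t\mu)\le\E_\alpha(\mu)$. Let $\chi\in C_0^\infty(\D)$ be real and radial, with $\int\chi\,d\Sigma=1$. Let $v_t$ solve the Dirichlet problem
$$
\bar\partial(\omega^{-t}\partial v_t)=\bar\partial(\omega^{-t}\chi)\ \text{ in }\D,\qquad v_t=0\ \text{ on }\T .
$$
This problem is coercive on $H^1_0(\D)$, and its coefficients are smooth and depend continuously on $t$. By elliptic regularity \cite{Nir}, $v_t$ is smooth on $\bar\D$ and depends continuously on $t$ in $C^1(\bar\D)$.

The function $\omega^{-t}(\chi-\partial v_t)$ is holomorphic, and an integration by parts identifies it with $K_{\omega^t}(\cdot,0)$. By Proposition \ref{bdry}, it has no zeros on $\T$. The number of its zeros in $\D$ is therefore independent of $t$. For $t=0$ the function is the constant $1$, so $K_\omega(\cdot,0)$ has no zeros in $\bar\D$.

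For a M\"obius automorphism $\gamma$ of $\D$, the weight $|\gamma'|^2\,\omega\circ\gamma$ has the same curvature excess as $\omega$, and its kernel is $K_\omega(\gamma(z),\gamma(z'))$. Thus $K_\omega\ne0$ on $\bar\D\times\D$, and by symmetry on $\D\times\bar\D$. The criterion stated in the introduction gives the assertion about (OP).
\end{proof}

\section{The proof of Theorem \ref{sharp}}

By M\"obius invariance, it suffices to find a smooth weight with $\E_\alpha(\mu)\le m'$ whose kernel has a zero in $\D\times\D$.

For $\alpha=0$, take $(|z|^2+\epsilon)^{-\beta/2}$, with $1<\beta<\min\{m',2\}$. Its excess is at most $\beta$. As $\epsilon\to0$, its kernel tends locally uniformly to (\ref{toy}), and Hurwitz's theorem applies. The case $\alpha=1$ follows from the case $\alpha<1$, since $\E_1\le\E_\alpha$ and $m(\alpha)\to0$ as $\alpha\to1^-$. From now on, $0<\alpha<1$.
\medskip

\noindent{\bf Sweeping to the boundary.} Put $W_0=\cos^\alpha\phi\,\Lambda_0$. We consider functions $W$ on $S$ which are even in $\phi$ and satisfy $0\le W\le CW_0$. For these, define
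$$
M_W(t)=\real\int_S\frac{e^{3i\phi}\,W}{1+e^{2(\zeta-t)}}\,dA=\int_SN(t-x,\phi)\,W\,dA,
$$
where
\begin{equation}\label{N}
N(s,\phi)=\frac{\cos\phi\,(4\cos^2\phi-3+e^{-2s})}{|1+e^{-2s+2i\phi}|^2}.
\end{equation}
The function $1/(1+e^{2(\zeta-t)})$ is bounded on $S$ apart from simple poles at $t\pm i\pi/2$, and near these $W$ is bounded. Hence $M_W$ is continuous on $(-\infty,+\infty]$, with $M_W(+\infty)=\int_S\cos(3\phi)\,W\,dA$. For the same reason, if $W$ converges pointwise under a common bound $CW_0$, then $M_W$ converges uniformly.

Call $W$ {\sl rapidly decreasing} if $W\le Ce^{-\epsilon x^2}W_0$ for some $\epsilon>0$. In that case, sweep the measure $e^{-3x}W\,dA$ onto $\partial S$; that is, replace each point mass by its harmonic measure. Let $P_W(t)$ be the resulting density on either boundary line. The Poisson kernel of $S$, symmetrized in $\phi$, is $\pi^{-1}\real\,[e^{\zeta-t}/(1+e^{2(\zeta-t)})]$. Therefore
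\begin{equation}\label{sweep}
\pi P_W(t)=L_We^{-t}-e^{-3t}M_W(t),\qquad L_W=\int_Se^{-2x}\cos\phi\,W\,dA .
\end{equation}
In the disk, the measure $e^{-3x}W\,dA$ has a density which is bounded near $\T$, so its sweep has a continuous density on $\T$. Thus $P_W(t)\le Ce^{-|t|}$, and
\begin{equation}\label{left}
M_W(t)=L_We^{2t}+O(e^{4t}),\qquad t\to-\infty .
\end{equation}
This estimate is uniform over functions with a common rapidly decreasing majorant.
\medskip

\noindent{\bf The choice of the interior weight.} The next lemma is where the assumption $\alpha>0$ enters.

\begin{lemma}\label{M0}
We have $M_{W_0}(t)>0$ for all real $t$, and $M_{W_0}(+\infty)=0$.
\end{lemma}

\begin{proof}
The second assertion is Lemma \ref{green}(b) with $X=1$. That lemma also holds for $X=1/(1+e^{2(\zeta-t)})$, as we see by applying it to $X(r\zeta)$ and letting $r\to1^-$. We have the identities
$$
e^{3i\phi}\cos^\alpha\phi=-w+\frac i3\,\big(w'+\alpha\,w\tan\phi\big),
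$$
$$
\real(iX)\tan\phi=U-\real X,\qquad\text{where }\ U=|X|^2+|e^{\zeta-t}X|^2 .
$$
It follows that $M_{W_0}(t)=\frac\alpha3\int_Sw\Lambda_0U\,dA$. The function $U$ is strictly subharmonic, and $\cos^{\alpha+1}\phi\,\Lambda_0U$ is integrable. By Lemma \ref{green}(a), the integral is positive.
\end{proof}

\begin{lemma}\label{M2}
For every sufficiently small $\eta>0$, there are $\delta,\epsilon,\epsilon'>0$ such that the rapidly decreasing function
$$
W_2=W_0\,\big(1+\delta\,e^{-\eta|z|^2-\epsilon'\real\zeta^2}\big)\,e^{-\epsilon\real\zeta^2},\qquad z=\tanh\frac\zeta2,
$$
satisfies $M_{W_2}>0$ on $(-\infty,+\infty]$.
\end{lemma}

\begin{proof}
By Lemma \ref{green},
$$
\int_S\cos(3\phi)\,W_0\,e^{-\eta|z|^2}dA=\eta\int_Sw\Lambda_0|z|^2\,dA+O(\eta^2)>0
$$
for small $\eta$. So for small $\epsilon'$, the function $W^\sharp=W_0\,e^{-\eta|z|^2-\epsilon'\real\zeta^2}$ has $M_{W^\sharp}(+\infty)>0$. By continuity and (\ref{left}), $M_{W^\sharp}(t)>0$ for all large $|t|$. In view of Lemma \ref{M0}, we may fix $\delta$ so small that $W_1=W_0+\delta W^\sharp$ has $M_{W_1}>0$ on $(-\infty,+\infty]$.

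Suppose that the lemma fails. Then $M_{W_2}(t)\le0$ along some sequence of pairs $(\epsilon,t)$ with $\epsilon\to0$. By uniform convergence, $t\to-\infty$. Write $W_1=e^{2kx}\cos^\alpha\phi\,H(x,\phi)$. By Lemma \ref{G}, $H\to c^2$ uniformly as $x\to-\infty$. With $\gamma=2k-2\epsilon t\ge2k$, we have
\begin{equation}\label{resc}
e^{\epsilon t^2-2kt}M_{W_2}(t)=\iint N(s,\phi)\,e^{-\gamma s}\,e^{\epsilon(\phi^2-s^2)}H(t-s,\phi)\cos^\alpha\phi\,ds\,d\phi .
\end{equation}
By (\ref{N}), $N$ can be negative only for $s\ge-\frac12\log3$. We pass to a subsequence along which $\gamma$ converges or tends to infinity.

If $\gamma\to\infty$, the negative part of (\ref{resc}) is $O(3^{\gamma/2})$, whereas the range $-2<s<-1$ contributes at least a constant times $e^\gamma$. This is a contradiction.

If $\gamma\to\gamma_0<\infty$, apply dominated convergence to the negative part and Fatou's lemma to the positive part. We obtain
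$$
\iint N(s,\phi)\,e^{-\gamma_0s}\cos^\alpha\phi\,ds\,d\phi\le0 .
$$
For $\gamma_0\ge2$ this integral is $+\infty$, since $N\sim e^{2s}\cos\phi$ as $s\to-\infty$. For $\gamma_0<2$ it equals
$$
\frac\pi{2\sin(\pi\gamma_0/2)}\int_{-\pi/2}^{\pi/2}\cos\big((3-\gamma_0)\phi\big)\cos^\alpha\phi\,d\phi .
$$
As $\gamma_0\ge2k>1-\alpha$, we have $0<3-\gamma_0<\alpha+2$, so this is positive by (\ref{cauchy}). Again we have a contradiction.
\end{proof}

We fix such a function $W_2$, with $2b+2\eta\le m'$. In the disk, the measure $e^{-3x}W_2\,dA$ takes the form
\begin{equation}\label{disk}
(1-|z|^2)^\alpha\,|z|^{-2b}\,e^{-\eta|z|^2}\Lambda(z)\,d\Sigma(z),\qquad
\Lambda=e^{\eta|z|^2}|f_1|^2+|f_2|^2,
\end{equation}
where $f_1$ and $f_2$ are bounded, holomorphic and zero-free in $\D$. In particular, $\log\Lambda$ is subharmonic.
\medskip

\noindent{\bf The appearance of a zero.} If we add to (\ref{disk}) a measure on $\T$ with a continuous, strictly positive density, we get a measure $\Omega$ whose $L^2$ norm is an equivalent norm on the Hardy space $H^2$. Let $K$ be the reproducing kernel for this norm.

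\begin{prop}\label{zero}
The boundary density can be chosen so that $K$ has a zero in $\D\times\D$.
\end{prop}

\begin{proof}
We work in the strip. For real $\lambda$, put
$$
\varphi(\zeta)=\tanh\frac{\zeta-\lambda}2,\qquad E=e^{\zeta-\lambda},\qquad W=|\varphi|^2W_2 .
$$
Thus $\varphi$ is the Blaschke factor vanishing at $\lambda$. As $\lambda\to+\infty$, we have $W\to W_2$ and $E\to0$ pointwise, while $|\varphi|^2\le|1-E^2|$. By Lemma \ref{M2}, (\ref{left}) and dominated convergence, we may fix $\lambda$ so large that $M_W>0$ on $(-\infty,+\infty]$ and
$$
D=\real\int_S\frac{e^{3i\phi}\,W}{1-E^2}\,dA>0 .
$$
Write $L=L_W$. For real $a<\lambda$, place the mass $\kappa=Le^{-a}$ at $a$. Its sweep has the density $P^a$ given by
$$
\pi P^a(t)=\frac{Le^t}{e^{2t}+e^{2a}}=Le^{-t}-e^{-3t}\,\frac{Le^{2a}}{1+e^{2(a-t)}} .
$$
Since $P_W(t)\le Ce^t$, there is a $t_0$ such that $P^a(t)\ge P_W(t)$ whenever $a,t\le t_0$. By (\ref{sweep}), the same holds for $t\ge t_0$ as soon as $Le^{2a}\le\inf_{t\ge t_0}M_W(t)$. So $P^a\ge P_W$ everywhere when $a$ is sufficiently negative.

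Next, consider the number
$$
\tau=\int_S\Big(\frac1\varphi-\bar\varphi\Big)e^{-3x}W\,dA-\kappa\Big(\frac1{\varphi(a)}-\varphi(a)\Big),
$$
which is real by symmetry. We have $\real(1/\varphi-\bar\varphi)=-4\real\,[E+E^3/(1-E^2)]$. The terms linear in $E$ cancel by the choice of $\kappa$, and so
$$
\tau=-4e^{-3\lambda}\Big(D-\frac{Le^{2a}}{1-e^{2(a-\lambda)}}\Big).
$$
Fix $a$ so negative that $P^a\ge P_W$ and $\tau<0$. Then increase $\kappa$ slightly, keeping $\tau<0$. The difference between the sweeps of $\kappa\delta_a$ and of $e^{-3x}W\,dA$ now has a continuous, strictly positive density on $\T$. We take it as the boundary part of $\Omega$.

By construction, $\int h\,|\varphi|^2d\Omega=\kappa\,h(a)$ for every harmonic $h$ which is continuous on $\bar\D$. Let $f$ be a polynomial in $z$. Apply this with $h=(f-f(\lambda))/\varphi$ and with $h=\bar\varphi$, and use that $1/\varphi=\bar\varphi$ on the boundary. The result is
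$$
\int f\bar\varphi\,d\Omega=\frac{\kappa}{\varphi(a)}\,f(a)+\tau f(\lambda).
$$
By continuity, this holds for $f=K(\cdot,\lambda)$, and then the left side is $\overline{\varphi(\lambda)}=0$. Since $\varphi(a)<0$ and $\tau<0$, we conclude that $K(a,\lambda)<0$. By symmetry, $K(\cdot,a)$ is real on the real axis. It is positive at $a$ and negative at $\lambda$, so it vanishes in between.
\end{proof}

\noindent{\bf Smoothing.} We return to the disk, and let $a$ denote the corresponding point there. A uniformly small change of the boundary density changes the norm by a factor close to $1$. By the theorems of Hurwitz and Fej\'er--Riesz, we may therefore assume that the density, with respect to normalized arc length, is $|h|^2$ for a polynomial $h$ with no zeros in $\bar\D$. With $r_j=1-1/j$, put
$$
\varpi_j(z)=(1-r_j^2|z|^2)^\alpha\,\big(|z|^2+1/j\big)^{-b}\,e^{-\eta|z|^2},
$$
$$
\omega_j(z)=\varpi_j(z)\,\big\{\Lambda(r_jz)+C_j\,|z^jh(z)|^2\big\}.
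$$
Here $C_j$ is chosen so that $C_j|z|^{2j}\varpi_j\,d\Sigma$ is a probability measure. These measures are radial, and they converge weakly to normalized arc length on $\T$.

Each $\omega_j$ is a smooth weight. The factor in braces has a subharmonic logarithm, so the curvature $\mu_j$ of $\omega_j$ satisfies
$$
\mu_j\le\frac{2\alpha}{(1-|z|^2)^2}+2b\,\Delta\log\big(|z|^2+1/j\big)+2\eta .
$$
Consequently, $\E_\alpha(\mu_j)\le2b+2\eta\le m'$.

Let $F_j=K_{\omega_j}(\cdot,a)/K_{\omega_j}(a,a)$. This function minimizes $\|f\|_{\omega_j}$ subject to $f(a)=1$. For every polynomial $f$, we have $\|f\|_{\omega_j}\to\|f\|_{L^2(\Omega)}$. Hence
$$
\limsup_j\|F_j\|_{\omega_j}^2\le1/K(a,a),
$$
and the $F_j$ form a normal family. If $F$ is a locally uniform limit of a subsequence, then $F\in H^2$ and $\|F\|^2_{L^2(\Omega)}\le1/K(a,a)$. For the interior part of the norm, this follows from Fatou's lemma. For the boundary part, it follows because the circular means of $|F_jh|^2$ increase with the radius.

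By uniqueness of the minimizer, $F=K(\cdot,a)/K(a,a)$. This function has a zero in $\D$, by Proposition \ref{zero}. By Hurwitz's theorem, so does $K_{\omega_j}(\cdot,a)$ for large $j$. This proves Theorem \ref{sharp}. \hfill$\square$

\end{document}
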